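\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\GDoF}{\mathsf{GDoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cs}{C_{\mathrm{sym}}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\Cm}{C_{\mathrm{MTP}}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hm}{\mathsf{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Feedback Capacity of the Fully Connected $K$-User Interference Channel to Within a Universal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric fully connected $K$-user Gaussian interference channel in which every transmitter observes the past outputs of its own receiver. Mohajer, Tandon and Poor approximated its symmetric capacity for $\INR/\SNR\notin(1/2,2)$, within a gap that grows with $K$, and left the neighborhood of $\INR=\SNR$ open. We give an explicit expression $\Ct$ such that the symmetric capacity lies between $\Ct-9$ and $\Ct+6$ bits for all $K$, $\SNR$ and $\INR$. This determines the generalized degrees of freedom at $\alpha=1$, where $\alpha=\log\INR/\log\SNR$. It also shows how the per-user capacity depends on $K$: at high $\SNR$, and up to a universal constant, it is $\frac14\log K$ below the two-user value for $0<\alpha<1$, and $\frac58\log K$ above it for $\alpha>1$. The coding scheme uses signals hidden under the noise floor to cancel part of the future interference. The converse rests on a multi-scale lower bound on total correlation.
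\end{abstract}

\section{Introduction}

When many transmitter--receiver pairs share a wireless medium, their rates are limited mainly by mutual interference. Exact capacities of such networks are rarely known, and one looks instead for approximations with a guaranteed gap. For a large network, such a guarantee is most useful if it does not deteriorate with the number of users.

For two users the picture is well understood. Etkin, Tse and Wang \cite{ETW} found the capacity region of the Gaussian interference channel to within one bit. Suh and Tse \cite{ST} found the region with output feedback to within two bits, and showed that the gain from feedback is unbounded. For the symmetric $K$-user channel without feedback, the generalized degrees of freedom ($\GDoF$) are due to Jafar and Vishwanath \cite{JV}. Ordentlich, Erez and Nazer \cite{OEN} approximated its capacity outside an outage set of channel gains, with a per-user gap of order $\log K$.

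Feedback codes for $K$-user networks go back to Kramer \cite{Kramer}. The work closest to ours is that of Mohajer, Tandon and Poor \cite{MTP} on the symmetric fully connected interference channel (FC-IC) with feedback. They found the $\GDoF$ for $\alpha\ne1$, and approximated the symmetric capacity for $\INR/\SNR\notin(1/2,2)$ within a gap that depends on $K$. They posed the approximate capacity for $\INR/\SNR\to1$ as an open question. Ashraphijuo, Aggarwal and Wang \cite{AAW} later treated rate-limited feedback, again with $K$-dependent gaps. Truong and Yamamoto \cite{TY} gave time-varying linear codes that attain the same $\GDoF$ and have better rates in numerical comparisons. To our knowledge, no earlier approximation covers all channel gains for $K\ge3$, and none has a gap independent of $K$.

This paper gives an approximation with both properties. It cannot be obtained by sharpening the constants around the expression of \cite{MTP}, because that expression turns out to differ from the capacity by a multiple of $\log K$, with either sign.

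In our coding scheme, the transmitters agree on a quantized version of the total interference, and later beamform its description to all receivers. Resolving past interference by a later common transmission is the idea behind \cite{ST,MTP}; related block-Markov schemes appear in \cite{CL,SW}. The new ingredient is a way to shorten the description. The average of the $K$ feedback signals has noise variance $1/K$. There are therefore about $\frac12\log K$ signal levels that no single terminal can see, but on which the transmitters can act jointly. We use these levels to cancel part of the next interference symbol, by a recursion in the style of Schalkwijk and Kailath \cite{SK}.

The converse measures the dependence that the interference creates among the users. In this respect it is related to the dependence balance bounds of \cite{HW,SGK}. We bound this dependence by the sharp Young inequality \cite{Beckner,BL}, in its dual entropy form \cite{CC}, applied at three scales. The use of entropy between two scales is borrowed from Hochman \cite{Hochman} and Varj\'u \cite{Varju}.

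Sections~\ref{sec:problem} and~\ref{sec:result} contain the model and the results. Section~\ref{sec:public} develops the coding ideas in an auxiliary model, and Section~\ref{sec:ach} transfers them to the Gaussian network. Section~\ref{sec:ub} proves the converse. Section~\ref{sec:dof} derives the high-$\SNR$ consequences, and Section~\ref{sec:con} concludes. Two technical proofs are given in the appendices.

\section{Problem Statement}
\label{sec:problem}

Let $K\ge2$, $a=\sqrt{\SNR}\ge0$, $b=\sqrt{\INR}\ge0$ and $\Delta=a-b$. At time $t$, receiver $k$ observes the real signal
\begin{align}
y_{kt}=a x_{kt}+b\sum_{i\ne k}x_{it}+z_{kt}=\Delta x_{kt}+b s_t+z_{kt},
\qquad s_t=\sum_{i=1}^K x_{it},
\end{align}
where the $z_{kt}$ are independent $\mathcal N(0,1)$ variables. The messages $W_1,\dots,W_K$ are independent and uniform, and receiver $k$ must decode $W_k$ from $y_k^T=(y_{k1},\dots,y_{kT})$. The input $x_{kt}$ is a function of $(W_k,y_k^{t-1})$, subject to $\frac1T\sum_t\E x_{kt}^2\le1$. The symmetric capacity $\Cs=\Cs(a,b)$ is the supremum of the rates that all users can achieve simultaneously with vanishing error probability.

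Logarithms are to base $2$, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. We write
\begin{align}
D=\max\{1,|\Delta|\},\qquad \delta=\log D,\qquad \beta=\log b,\qquad \kappa=\tfrac12\log K,
\end{align}
with $\beta=-\infty$ if $b=0$. A signal sent by all transmitters is received with gain $g=a+(K-1)b=\Delta+Kb$, which satisfies
\begin{align}
\max\{|\Delta|,Kb/2\}\le g\le2\max\{D,Kb\}.
\label{eq:g}
\end{align}

We often use the following standard bound. Suppose that, given $Y$, the variable $X$ lies in a known translate of $\Z$, and that some function of $Y$ predicts $X$ with mean squared error (MSE) at most $\sigma^2$. Adding to $X$ an independent uniform variable on $[-\frac12,\frac12]$, and applying the Gaussian maximum entropy bound, gives
\begin{align}
H(X|Y)\le\Hm(\sigma^2)\triangleq\tfrac12\log\left(2\pi\e\left(\sigma^2+\tfrac1{12}\right)\right).
\label{eq:maxent}
\end{align}
In particular, $\Hm(25/12)<2.61$ and $\Hm(10/3)<3$.

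\section{Main Results}
\label{sec:result}

The per-user $\GDoF$ equals $1-\alpha/2$ for $\alpha<1$ and $\alpha/2$ for $\alpha>1$, whereas at $\alpha=1$ it is not determined by $\alpha$ \cite[Theorem~1]{MTP}. Our first theorem identifies the missing parameter.

\begin{thm}
\label{thm:dof}
Fix $K$, and let $\SNR\to\infty$ in such a way that
\[
\frac{\log\INR}{\log\SNR}\to1
\qquad\text{and}\qquad
\frac{\log^+\big[(\sqrt{\SNR}-\sqrt{\INR})^2\big]}{\log\SNR}\to\varepsilon\in[0,1].
\]
Then
\[
\frac{\Cs}{\frac12\log\SNR}\to\min\left\{\frac12,\ \frac{1+(K-2)\varepsilon}{K}\right\}.
\]
\end{thm}

Thus the $\GDoF$ rises from $1/K$ to $1/2$ as $|\INR/\SNR-1|$ grows from $\SNR^{-1/2}$ to $\SNR^{-1/4}$. For comparison with our finite-$\SNR$ result, we recall the earlier approximation.

\begin{thm}[\cite{MTP}, Theorem~3]
\label{thm:mtp}
Let $\Cm=\frac14\log(1+\SNR+\INR)+\frac14\log\big(1+\frac{\SNR}{1+\INR}\big)$. If $\INR/\SNR\notin(1/2,2)$, then
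\[
\Cm-\tfrac14\log\big(16K^2(K+1)\big)\le\Cs\le\Cm+\tfrac{K-1}4+\tfrac12\log K .
\]
\end{thm}

The main result of this paper is the following.

\begin{thm}
\label{thm:main}
Define
\begin{align}
\Ct=\begin{cases}
\delta-\frac12(\beta+\kappa)^+ & \beta\le\delta-2\kappa\quad\text{(weak regime)},\\[1mm]
\theta\delta & \delta-2\kappa<\beta<2\delta\quad\text{(beamforming regime)},\\[1mm]
\delta+\frac1K(\beta-2\delta) & \beta\ge2\delta\quad\text{(near-singular regime)},
\end{cases}
\label{eq:Ct}
\end{align}
where
\begin{align}
\nu=\min\{\kappa,\ \beta+2\kappa-\delta\},\qquad
\theta=\min\left\{1,\ \frac{\beta+3\kappa}{2\delta+\nu}\right\}.
\end{align}
For every $K\ge2$ and all $\SNR,\INR\ge0$, the symmetric capacity of the FC-IC with feedback satisfies
\[
\Ct-9\le\Cs\le\Ct+6 .
\]
\end{thm}

The lower bound is proved in Sections~\ref{sec:public} and~\ref{sec:ach}, and the upper bound in Section~\ref{sec:ub}. In the beamforming regime we have $0<\nu\le\kappa$ and
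\begin{align}
(2\delta+\nu)-(\beta+3\kappa)\le\delta-\kappa,
\label{eq:theta}
\end{align}
so $\theta<1$ is possible only if $\delta>\kappa$.

\begin{cor}
\label{cor:offset}
Fix $K$, let $\INR=\SNR^\alpha$, and let $\SNR\to\infty$. Then $\Ct-\Cm$ tends to $-\frac14\log K$ if $0<\alpha<1$, and to $\frac58\log K$ if $\alpha>1$. Hence no function of $\SNR$ and $\INR$ alone approximates $\Cs$ to within $o(\log K)$.
\end{cor}

\begin{remark}
We have not optimized the constants $9$ and $6$. Where Theorem~\ref{thm:mtp} applies, its gap is numerically smaller for $K\le31$. Its term $(K-1)/4$ can also be lowered to $\frac14\log(K-1)$. For this, in \cite[Section~VI]{MTP}, evaluate jointly the entropy of the noise differences $z_{3t}-z_{2t},\dots,z_{Kt}-z_{2t}$, whose covariance matrix has determinant $K-1$. By Corollary~\ref{cor:offset}, no refinement of this kind can remove the logarithmic terms.
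\end{remark}

\section{The Public-Signal Model}
\label{sec:public}

We first study an auxiliary model in which a rounded version of the interference is announced to every terminal for free. The aim is to deliver much information while keeping the entropy of the announcements small. We pay for them in Section~\ref{sec:ach}.

All terminals know a public random variable $\omega$. It consists of a \emph{leader} $J$, uniform on $\{1,\dots,K\}$, and of independent dithers, uniform on $[0,1)$. We write $\langle x\rangle$ for the point of $\Z+\omega'$ nearest to $x$, where each occurrence takes a dither $\omega'$ that has not been used before. Conditionally on all previously generated variables, the error $x-\langle x\rangle$ is uniform on $[-\frac12,\frac12]$. It is therefore independent of them.

In a \emph{protocol} of length $L$, the transmitters hold independent data vectors $w_1,\dots,w_K$, which are also independent of $\omega$ and of the noise. In slot $t$, transmitter $k$ sends a function $x_{kt}$ of $(w_k,\omega,v_k^{t-1},q^{t-1})$, where
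\[
v_{kt}=y_{kt}-\Delta x_{kt}=bs_t+z_{kt},\qquad q_t=\langle v_{Jt}\rangle .
\]
After the slot, $q_t$ is announced. Put $e_{kt}=v_{kt}-q_t$. Receiver $k$ can compute
\[
u_{kt}=y_{kt}-q_t=\Delta x_{kt}+e_{kt}.
\]
With $\zeta_t=v_{Jt}-q_t$, we have $e_{kt}=z_{kt}-z_{Jt}+\zeta_t$ and $q_t-bs_t=z_{Jt}-\zeta_t$. Given $J$, these variables have mean zero and are independent of everything generated up to and including the inputs of slot $t$. Denoting an average over $k$ by a bar, we have, given $J$,
\begin{align}
\E e_{kt}^2\le\tfrac{25}{12},\qquad \E\bar e_t^{\,2}\le\tfrac{13}{12},\qquad \E(q_t-bs_t)^2=\tfrac{13}{12}.
\label{eq:e}
\end{align}

We call a pair $(r,\eta)$ \emph{attainable} if there are protocols with $L\to\infty$ such that, for all $k$ and $t$,
\begin{gather}
\E[x_{kt}^2|J]\le3,\qquad \E[s_t^2|J]\le3K,\label{eq:power}\\
I(w_k;u_k^L|\omega)\ge Lr-o(L),\qquad H(q^L|\omega)\le L\eta+o(L).\nonumber
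\end{gather}

\subsection{A Memoryless Protocol}

\begin{lm}
\label{lm:simple}
For $0<S\le1$, the pair $r=\frac12\log(1+\frac{12}{25}\Delta^2S)$, $\eta=\Hm(Kb^2S+\frac{13}{12})$ is attainable.
\end{lm}
\begin{proof}
Let $w_k=x_k^L$ have independent $\mathcal N(0,S)$ entries. Estimating $x_{kt}$ linearly from $u_{kt}$ and using \eqref{eq:e} gives the value of $r$. Applying \eqref{eq:maxent} to each $q_t$ with the predictor $0$ gives the value of $\eta$.
\end{proof}

\subsection{A Protocol with Advance Cancellation}

In the next protocol, a fraction $\theta$ of the slots carry $\delta$ bits of data per user. Each such slot would ordinarily add about $\delta+\nu$ bits to the description of the interference at precision $K^{-1/2}$. We arrange for about $\kappa$ of these bits per slot to stay under the noise floor, so that they need not be announced.

\begin{lm}
\label{lm:protocol}
In the beamforming regime with $\delta>\kappa$, the following pair is attainable:
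\[
r=\theta\delta-3,\qquad \eta=\theta(\delta+\nu)-\kappa+5 .
\]
\end{lm}

\begin{proof}
The hypotheses give $D=|\Delta|>\sqrt K$ and $\beta+\kappa>\delta-\kappa>0$. In particular, $Kb^2>1$.

\emph{Schedule.} If $\theta<1$, call the slots $\lceil i/(1-\theta)\rceil$, $i\ge1$, \emph{idle}. If $\theta=1$, no slot is idle. The other slots are \emph{active}, and there are $L_1=\theta L+O(1)$ of them. For $\theta<1$, each idle slot is immediately preceded by at least $n=\lfloor\theta/(1-\theta)\rfloor$ active slots. By \eqref{eq:theta} and $\beta+3\kappa>\delta+\kappa$,
\[
\frac{\theta}{1-\theta}\ge\frac{\delta+\kappa}{\delta-\kappa}=1+\frac{2\kappa}{\delta-\kappa}.
\]
Hence
\begin{align}
n\ge1,\qquad n(\beta+\kappa)\ge n(\delta-\kappa)\ge\kappa .
\label{eq:run}
\end{align}

We next choose gains $\phi_t$. In \emph{Case I}, $\delta\le\beta+\kappa$, let $\phi_0=K^{-1/2}$ and
\begin{align}
\phi_t=\begin{cases}
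\max\{\sqrt K\phi_{t-1}/D,\ K^{-1/2}\} & t\text{ active},\\
\sqrt K\phi_{t-1} & t\text{ idle}.
\end{cases}
\label{eq:phi}
\end{align}
By \eqref{eq:run} and induction, $\phi_{t-1}=K^{-1/2}$ whenever $t$ is idle. So $\phi_t\le1$ for all $t$, and in this case $b\ge D/\sqrt K>1$. In \emph{Case II}, $\delta>\beta+\kappa$, let $\phi_t=K^{-1/2}$ for all $t$. In both cases $K^{-1/2}\le\phi_t\le b$.

\emph{Encoding.} Transmitter $k$ keeps a real state $\xi_{kt}$, starting from $\xi_{k1}=w_k$, which is uniform on $[-\frac12,\frac12]$. In each slot it splits the state into a digit $p_{kt}$ and a remainder $\psi_{kt}$:
\begin{align*}
t\text{ active:}&\quad p_{kt}=\langle D\xi_{kt}\rangle/D,\qquad \psi_{kt}=D(\xi_{kt}-p_{kt}),\\
t\text{ idle:}&\quad p_{kt}=0,\qquad \psi_{kt}=\xi_{kt}.
\end{align*}
The input and the new state are
\begin{align}
x_{kt}=p_{kt}+\frac{\phi_t}{b}\psi_{kt},\qquad
\xi_{k,t+1}=\psi_{kt}-\frac{e_{kt}}{K\phi_t}.
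\label{eq:rec}
\end{align}
Let $\Xi_t$, $P_t$ and $\Psi_t$ be the sums over $k$ of $\xi_{kt}$, $p_{kt}$ and $\psi_{kt}$. Since $bs_t=bP_t+\phi_t\Psi_t$ and $\bar e_t=bs_t+\bar z_t-q_t$, the remainders cancel in the sum of the new states:
\begin{align}
\Xi_{t+1}=\Psi_t-\frac{\bar e_t}{\phi_t}=\frac{q_t-bP_t-\bar z_t}{\phi_t}.
\label{eq:cancel}
\end{align}
The noise $\bar z_t$ in this identity has variance only $1/K$.

\emph{Power.} Condition on $J$. In an active slot, the $\psi_{kt}$ are independent uniform variables, independent of the past, so $\E\Psi_t^2=K/12$. No two idle slots are adjacent. Thus $\xi_{kt}$ is a uniform variable minus at most two terms of the form $e_{kt'}/(K\phi_{t'})$, and these summands are orthogonal. By \eqref{eq:e} and $\phi_{t'}^2\ge1/K$,
\[
\E\xi_{kt}^2\le\tfrac1{12}+\tfrac{50}{12K}\le\tfrac{13}6,\qquad
\E\Xi_t^2\le\tfrac K{12}+\tfrac{26K}{12}=\tfrac94K .
\]
In an active slot $x_{kt}=\xi_{kt}+(\phi_t/b-1/D)\psi_{kt}$, and in an idle slot $x_{kt}=(\phi_t/b)\xi_{kt}$. The coefficients have modulus at most one, so \eqref{eq:power} holds.

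\emph{Information.} Fix $k$ and omit it from the notation. Let $\chi=g/(Kb)=1+\Delta/(Kb)$, so that $\chi\ge\frac12$. From \eqref{eq:rec} and $u_t=\Delta x_t+e_t$ we obtain
\begin{align}
\xi_{t+1}&=\chi\psi_t-\frac{u_t-\Delta p_t}{K\phi_t},\label{eq:fwd}\\
u_t&=\Delta p_t+\frac{\Delta\phi_t}{b}\xi_{t+1}+\chi e_t.\label{eq:bwd}
\end{align}
By \eqref{eq:fwd}, the final state $\xi_{L+1}$ equals $\chi^LD^{L_1}w$ plus a function of $(u^L,p^L)$. With all entropies conditioned on $\omega$, it follows that
\begin{align*}
h(w|u^L)&\le h(w|u^L,p^L)+H(p^L|u^L)\\
&=h(\xi_{L+1}|u^L,p^L)+H(p^L|u^L)-\log(\chi^LD^{L_1})\\
&=h(\xi_{L+1}|u^L)+H(p^L|u^L,\xi_{L+1})-\log(\chi^LD^{L_1}).
\end{align*}
Running \eqref{eq:fwd} backward determines $\xi_{t+1}$ from $(u^L,\xi_{L+1},p_{t+1},\dots,p_L)$. By \eqref{eq:bwd} and $|\Delta|=D$, the pair $(u_t,\xi_{t+1})$ predicts $Dp_t$ with MSE at most $25\chi^2/12$. The chain rule in reverse time order therefore gives
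\[
H(p^L|u^L,\xi_{L+1})\le L_1\Hm\left(\tfrac{25}{12}\chi^2\right)
\le L_1\left(\log\chi+\tfrac12\log\left(2\pi\e\cdot\tfrac{29}{12}\right)\right)\le L_1(\log\chi+3).
\]
Since $h(w)=0$, $h(\xi_{L+1})\le3$ and $\log\chi\ge-1$, we conclude that
\[
I(w;u^L|\omega)\ge L_1(\delta-3)-(L-L_1)-3\ge L(\theta\delta-3)-o(L).
\]

\emph{Entropy in Case I.} Here $\nu=\kappa$. We bound the larger quantity $H(q^L,P^L|\omega)$. Let $\mathcal G_t=(\omega,q^{t-1},P^{t-1})$. The first slot contributes a finite amount, so let $t\ge2$. By \eqref{eq:cancel}, $\hat\Xi_t=(q_{t-1}-bP_{t-1})/\phi_{t-1}$ predicts $\Xi_t$ with MSE $\sigma_t^2$, where $\sigma_t=1/(\sqrt K\phi_{t-1})$.

Let $t$ be active. Then \eqref{eq:phi} says that
\[
\min\{D\sigma_t,\sqrt K\}=1/\phi_t,\qquad \max\{D\sigma_t,\sqrt K\}=D\phi_t/\phi_{t-1}.
\]
The variable $DP_t=D\Xi_t-\Psi_t$ lies in a known translate of $\Z$, and $D\hat\Xi_t$ predicts it with MSE $D^2\sigma_t^2+K/12$. Since $\frac12\log(2\pi\e\cdot\frac98)<2.14$,
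\[
H(P_t|\mathcal G_t)\le\log\max\{D\sigma_t,\sqrt K\}+2.14=\delta+\log\frac{\phi_t}{\phi_{t-1}}+2.14 .
\]
Once $P_t$ is known, one of the predictors $D(\hat\Xi_t-P_t)$ and $0$ of $\Psi_t$ has MSE at most $\phi_t^{-2}$. As $bs_t=bP_t+\phi_t\Psi_t$, \eqref{eq:e} gives $H(q_t|P_t,\mathcal G_t)\le\Hm(25/12)<2.61$.

If $t$ is idle, then $P_t=0$, $\Psi_t=\Xi_t$ and $\phi_t\sigma_t=1$. Hence
\[
H(q_t,P_t|\mathcal G_t)\le2.61=-\kappa+\log\frac{\phi_t}{\phi_{t-1}}+2.61 .
\]
When we sum over $t$, the logarithms telescope, and $H(q^L|\omega)\le L\big(\theta\delta-(1-\theta)\kappa+5\big)+o(L)$. This is the required bound.

\emph{Entropy in Case II.} Here $\delta+\nu=\beta+2\kappa$ and $b/D<K^{-1/2}$. Define $\sigma_1=2\sqrt K$ and
\[
\sigma_{t+1}=\begin{cases}2\sqrt K\min\{b\sigma_t,1\}&t\text{ active},\\ 1&t\text{ idle}.\end{cases}
\]
Then $1\le\sigma_t\le2\sqrt K$, and \eqref{eq:run} shows that $\sigma_t=2\sqrt K$ whenever $t$ is idle.

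We claim that some function $\hat\Xi_t$ of $q^{t-1}$ predicts $\Xi_t$ with MSE at most $\sigma_t^2$. The predictor $0$ always has MSE at most $4K$. After an idle slot $t$, \eqref{eq:cancel} shows that $\sqrt Kq_t$ has MSE $1$. After an active slot $t$, \eqref{eq:cancel} reads
\[
\Xi_{t+1}=\sqrt K\big(q_t-b\Xi_t+b\Psi_t/D-\bar z_t\big),
\]
so $\sqrt K(q_t-b\hat\Xi_t)$ has MSE at most $Kb^2\big(\sigma_t^2+\frac K{12D^2}\big)+1\le4Kb^2\sigma_t^2$. The claim follows by induction.

In an active slot, $bs_t=b\Xi_t+(K^{-1/2}-b/D)\Psi_t$, and so
\[
H(q_t|\omega,q^{t-1})\le\Hm\left(b^2\sigma_t^2+\tfrac{14}{12}\right)\le\log^+(b\sigma_t)+3
=\beta+\kappa+4+\log\frac{\sigma_t}{\sigma_{t+1}}.
\]
In an idle slot, $bs_t=\Xi_t/\sqrt K$, and so
\[
H(q_t|\omega,q^{t-1})\le\Hm\left(\tfrac94+\tfrac{13}{12}\right)\le3=-\kappa+2+\log\frac{\sigma_t}{\sigma_{t+1}}.
\]
Summing gives $H(q^L|\omega)\le L\big(\theta(\beta+2\kappa)-\kappa+4\big)+o(L)$, which completes the proof.
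\end{proof}

\section{The Gaussian Network: Achievable Rates}
\label{sec:ach}

We now remove the free announcements. The transmitters can agree on $q_t$ at the cost of a constant factor in power, and can then send it coherently to the receivers. We use the Slepian--Wolf theorem and the coding theorems for memoryless point-to-point and multiple-access channels in their standard random coding forms \cite{EGK}.

\begin{lm}
\label{lm:sim}
If $Kb^2\ge1$ and $(r,\eta)$ is attainable for the gains $(a,b)$, then
\[
\Cs(16a,16b)\ge\min\{r,\ \log g+2-\eta\}.
\]
\end{lm}

\begin{proof}
The left side is the capacity for gains $(a,b)$ and power $256$. We may assume that the right side is positive. Choose $0<R<r$ and $R_c>\eta$ with $R+R_c<\log g+2$. Fix a protocol so long that $I(w_k;u_k^L|\omega)>LR$ for all $k$ and $H(q^L|\omega)<LR_c$. For now, all terminals share the public variables and the random codebooks, which are drawn afresh for each use.

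There are $B$ rounds, followed by a closing round. A round consists of $2L+1$ blocks of $N$ channel uses, where $N$ is a multiple of $K$. It runs $2N$ independent copies of the protocol, in two batches of $N$. Slot $t$ of the first batch occupies block $2t-1$, and slot $t$ of the second occupies block $2t$. Each input is the sum of three signals.

\emph{1) Protocol signal.} A fresh message of $2NLR$ bits selects a codeword consisting of $2N$ independent copies of $w_k$. Transmitter $k$ runs the copies of the protocol on these data.

\emph{2) Leader signal.} After a block carrying slot $t$, transmitter $j$ knows $q_t$ in the $N/K+o(N)$ copies with $J=j$. It hashes these values to $2.61N/K$ bits. The next block is divided into $K$ parts of length $N/K$. In the $j$th part, transmitter $j$ sends its hash with a Gaussian codebook of power $148K$.

\emph{3) Common signal.} At the end of a round, the transmitters compress all announcements of that round, given the public variables, to an index of $2NLR_c$ bits. During the first $2L$ blocks of the next round, they all send the same Gaussian codeword of power $100$ for this index. The closing round contains only this signal.

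We analyze the system in which every intermediate decision is replaced by the correct value. It coincides with the real system up to the first error, and in it the protocol copies are independent and identically distributed. The number of decisions does not depend on $N$.

\emph{Decoding at the transmitters.} Transmitter $k$ subtracts from its feedback $\Delta$ times its own input and $Kb$ times the common signal. What remains is $b$ times the leader codeword plus the signal $v_{kt}$ of the current block. The latter is independent of the codeword and has power at most $1+3Kb^2\le4Kb^2$. Since $\frac12\log(1+148/4)>2.61$, each hash is decoded reliably. Subtracting the leader codewords then yields $v_{kt}$.

By \eqref{eq:maxent} and \eqref{eq:e}, $H(q_t|v_{kt},\omega)<2.61$ for every value of $J$. So, by the Slepian--Wolf theorem, the hashes let every transmitter recover the announcements of the preceding block. This is in time for the next slot of that batch. Block $2L+1$ serves only to deliver the last hashes.

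\emph{Decoding at the receivers.} Receiver $k$ decodes backward. It obtains the last index from the closing round, because $R_c<\frac12\log(1+100g^2)$. Suppose it knows the index that describes a given round. It then knows the announcements and the leader signals of that round, and subtracts them. For each copy it is left with
\[
Y=(u_k^L+gc^L,\ q^L,\ \omega),
\]
where $c^L$ is the common signal. This is the output of a memoryless multiple-access channel with independent inputs $w_k$ and $c^L$. We have $I(w_k;Y|c^L)>LR$.

Since $x_{kt}$ is a function of $(w_k,\omega,u_k^{t-1},q^{t-1})$, \eqref{eq:e} gives $h(u_k^L|w_k,q^L,\omega)\le\frac L2\log(2\pi\e\cdot\frac{25}{12})$. Therefore
\[
I(w_k,c^L;Y)\ge I(c^L;Y|w_k)\ge h(gc^L)-h(u_k^L|w_k,q^L,\omega)\ge\tfrac L2\log(48g^2)>L(R+R_c).
\]
All three multiple-access constraints hold. The receiver thus decodes its message for this round, together with the index that describes the previous round.

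\emph{Power and rate.} By the law of large numbers, the empirical power of each transmitter is at most $3+148+100+o(1)<256$ with probability tending to one. Let a transmitter fall silent if it would otherwise exceed its energy budget. The power constraint then holds surely, and we may fix a realization of the shared randomness with small error probability. The rate is $R\cdot\frac{2L}{2L+1}\cdot\frac B{B+1}$, and $L$ and $B$ can be arbitrarily large.
\end{proof}

Appendix~\ref{app:scale} verifies the elementary inequality
\begin{align}
\Ct(16a,16b)\le\Ct(a,b)+4 .
\label{eq:scale}
\end{align}
The lower bound in Theorem~\ref{thm:main} therefore follows once we show that, for all $(a,b)$,
\begin{align}
\Cs(16a,16b)\ge\Ct(a,b)-5 .
\label{eq:goal}
\end{align}
We do so in four exhaustive cases. In the first and the last, we use $\Cs(16a,16b)\ge\Cs(a,b)$.

\subsection{Negligible Interference, $Kb^2<1$}
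Here $\beta<0$, so $\Ct\le\delta$. Also $D\le\max\{1,a\}$. Treating interference as noise achieves at least $\frac12\log(1+a^2/2)\ge\delta-\frac12$.

\subsection{Weak Regime, $Kb^2\ge1$}
Here $D\ge Kb>1$, so $D=|\Delta|\le g$. Apply Lemma~\ref{lm:simple} with $S=1/(\sqrt Kb)$. It gives $r\ge\delta-\frac12(\beta+\kappa)-1$ and $\eta\le\frac12(\beta+\kappa)+3$. Lemma~\ref{lm:sim} then yields the rate $\Ct-1$.

\subsection{Beamforming Regime, $Kb^2\ge1$}
By \eqref{eq:g}, $\log g+2\ge\beta+2\kappa+1$. If $\delta\le\kappa$, apply Lemma~\ref{lm:simple} with $S=1$. Then $r\ge\delta-1$ and $\eta\le\beta+\kappa+3$, so Lemma~\ref{lm:sim} yields $\min\{\delta-1,\kappa-2\}\ge\Ct-2$.

If $\delta>\kappa$, apply Lemma~\ref{lm:protocol}. Since $\theta(2\delta+\nu)\le\beta+3\kappa$,
\[
\log g+2-\eta\ge\beta+3\kappa-\theta(\delta+\nu)-4\ge\theta\delta-4 .
\]
Lemma~\ref{lm:sim} yields the rate $\Ct-4$.

\subsection{Near-Singular Regime}
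No feedback is needed here. We adapt the lattice idea used in \cite{SJVJ} for very strong interference, with $\Delta$ in the role of the direct gain, and add a time-shared layer. Put
\[
n_1=\lfloor D\rfloor,\qquad n_2=\lfloor b/D^2\rfloor\ge1,\qquad \Lambda=\frac b{Dn_2}\ge n_1 .
\]
Each user is the leader $J$ for a fraction $1/K$ of the time. Let $i_k$ be uniform on $\{0,\dots,n_1-1\}$. Let $j_k$ be uniform on $\{0,\dots,n_2-1\}$ if $k=J$, and zero otherwise. These variables are independent, and the input is $x_k=(i_k+j_k/n_2)/D\in[0,1]$. Then
\[
y_k=\Lambda\Big(n_2\sum_l i_l+j_J\Big)+\frac\Delta Di_k+z_k',\qquad z_k'=z_k+\frac\Delta D\cdot\frac{j_k}{n_2}.
\]
Either $i_k$ is identically zero or $\Delta/D=\pm1$. As $\Lambda\ge n_1$, two values of $y_k-z_k'$ that arise from different pairs $(i_k,j_k)$ differ by at least $1$, whatever the other users send. Hence $y_k$ and $\lfloor z_k'\rfloor$ determine $(i_k,j_k)$.

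The variance of $z_k'$ is at most $13/12$, so that of $\lfloor z_k'\rfloor$ is at most $(\sqrt{13/12}+\frac12)^2<\frac{10}3$. By \eqref{eq:maxent}, $H(i_k,j_k|y_k)<3$. Random coding with these input distributions therefore achieves
\[
\log n_1+\tfrac1K\log n_2-3\ge\Ct-4.5 .
\]
This completes the proof of \eqref{eq:goal}.

\section{The Gaussian Network: The Converse}
\label{sec:ub}

The argument has three parts. A receiver must have room for its own message and for the entropy of the interference. That entropy accounts for the dependence among the other inputs given the interference. Finally, inputs that carry much information and have a nearly known sum must be strongly dependent.

We measure dependence by the conditional total correlation $\TC(X_1,\dots,X_m|V)$, the expected relative entropy of $P_{X_1,\dots,X_m|V}$ with respect to $\prod_kP_{X_k|V}$. It is nonnegative. It does not increase when the $X_k$ are passed through separate channels, which may depend on $V$.

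For random vectors $x_1,\dots,x_m$ in $\R^T$ with $\E\|x_k\|^2\le T$, and an independent standard Gaussian vector $N$, define
\begin{align}
f_k(\rho)=\tfrac1TI(x_k;x_k+2^{-\rho}N|V),\qquad f(\rho)=\tfrac1m\sum_kf_k(\rho).
\label{eq:f}
\end{align}
These functions are nondecreasing, by data processing. They are $1$-Lipschitz, because $f_k(\rho)-\rho$ equals $\frac1Th(x_k+2^{-\rho}N|V)$ up to a constant and so is nonincreasing. The power constraint gives
\begin{align}
f(\rho)\le\tfrac12\log(1+4^\rho)\le\rho+\tfrac12\qquad(\rho\ge0).
\label{eq:fmax}
\end{align}
The third part of the argument is the following lemma, proved in Appendix~\ref{app:tc}.

\begin{lm}
\label{lm:tc}
Suppose that $\E\|\sum_kx_k-c(V)\|^2\le\frac T2\,4^{-\tau}$ for some function $c$. Let $1\le\ell\le3$ and $\rho_1\le\dots\le\rho_\ell\le\tau$. Let $j_1,\dots,j_\ell$ be positive integers with sum at most $m$, and put $\lambda_i=\frac12\log j_i$. Then
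\[
\tfrac1T\TC(x_1,\dots,x_m|V)\ge f(\rho_1+\lambda_1)+\sum_{i=2}^\ell\big[f(\rho_i+\lambda_i)-f(\rho_{i-1}+\lambda_i)\big]-2\ell .
\]
\end{lm}

\subsection{Three Basic Inequalities}

Fix a code of length $T$. In this section, a signal without a time index denotes the whole sequence. By Fano's inequality, it suffices to bound $R=\min_k\frac1TI(W_k;y_k)$. The average power of $y_1$ is at most $1+g^2$, by Minkowski's inequality. Hence
\begin{align}
h(y_1)\le\tfrac T2\log\big(2\pi\e(1+g^2)\big),\qquad R\le\tfrac12\log(1+g^2).
\label{eq:cut}
\end{align}
In the weak regime with $\beta+\kappa\le0$, this and \eqref{eq:g} give $R\le\delta+\frac12\log5<\Ct+2$. We exclude that case from now on, so that $b>0$.

Realize the noise as $z_{kt}=n_{kt}+z_{0t}+z'_{kt}$, with three independent Gaussian components that are independent over time. The $n_{kt}$ are independent $\mathcal N(0,\frac12)$ variables, $z_{0t}$ is $\mathcal N(0,\frac1{2K})$, and $(z'_{1t},\dots,z'_{Kt})$ has covariance $\frac12(\mathbf I-\frac1K\mathbf 1\mathbf 1^{\mathsf T})$. The three covariances add up to $\mathbf I$. Put
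\[
v=bs+z_0,\qquad \Omega_k=(W_k,n_k),\qquad Z=(\Omega_1,z'_1,\dots,z'_K),\qquad V=(v,Z).
\]
Then $y_k=\Delta x_k+n_k+v+z'_k$. By induction on $t$,
\begin{align}
x_{kt}\text{ is a function of }(W_k,\,n_k^{t-1},\,z'_k,\,v^{t-1}).
\label{eq:local}
\end{align}
This is where we use that each transmitter hears only its own receiver. Let $f$ be the function \eqref{eq:f} for the $m=K-1$ vectors $x_2,\dots,x_K$, and let
\[
\gamma=\frac1{(K-1)T}\sum_{k=2}^KI(\Omega_k;V),\qquad \cT=\frac1T\TC(x_2,\dots,x_K|V).
\]

\emph{Receiver 1.} By \eqref{eq:local}, given $Z$, the sequences $y_1^{t-1}$ and $v^{t-1}$ determine each other, and they determine $y_{1t}-v_t$. The chain rule gives $h(y_1|Z)=h(v|Z)$. Similarly, $h(v|Z,\Omega_2,\dots,\Omega_K)=h(z_0)$. Since $Z,\Omega_2,\dots,\Omega_K$ are independent,
\begin{align*}
h(y_1|Z)-h(z_0)&=I(\Omega_2,\dots,\Omega_K;V)\\
&=\sum_{k=2}^KI(\Omega_k;V)+\TC(\Omega_2,\dots,\Omega_K|V)\ \ge\ T\big[(K-1)\gamma+\cT\big].
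\end{align*}
The last step holds because $x_k$ is a function of $(\Omega_k,V)$. Now $TR\le I(Z;y_1)=h(y_1)-h(y_1|Z)$. Using \eqref{eq:cut}, \eqref{eq:g} and $\frac12\log10<1.67$, we obtain
\begin{align}
R+(K-1)\gamma+\cT\le\tfrac12\log\big(2K(1+g^2)\big)\le\kappa+\max\{\delta,\beta+2\kappa\}+1.67 .
\label{eq:A}
\end{align}

\emph{The other receivers.} For $k\ge2$, put $\tilde y_k=\Delta x_k+n_k$, so that $y_k$ is a function of $(\tilde y_k,V)$. Given $(W_k,V)$, the input $x_{kt}$ is a function of $n_k^{t-1}$. Hence $h(\tilde y_k|W_k,V)=h(n_k|W_k,V)=h(n_k)-I(n_k;V|W_k)$, and
\[
TR\le I(W_k;V)+I(W_k;\tilde y_k|V)=I(\Omega_k;V)+h(\tilde y_k|V)-h(n_k).
\]
Let $U=x_k+N/D$. The entries of $\tilde y_k-\Delta U=n_k-(\Delta/D)N$ have variance at most $\frac32$, so
\[
h(\tilde y_k|V)=I(\tilde y_k;U|V)+h(\tilde y_k|U,V)\le Tf_k(\delta)+\tfrac T2\log\big(2\pi\e\cdot\tfrac32\big).
\]
Averaging over $k$ and using $\frac12\log3<0.8$ gives
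\begin{align}
R\le\gamma+f(\delta)+0.8 .
\label{eq:B}
\end{align}

\emph{The sum of the inputs.} We have $\sum_{k\ge2}x_k=(v/b-x_1)-z_0/b$, and $v/b-x_1$ is a function of $V$. Thus Lemma~\ref{lm:tc} applies with $\tau=\beta+\kappa$. Take $\ell=1$, $\rho_1=\tau$ and $j_1=K-1$. Since $\lambda_1\ge\kappa-\frac12$,
\begin{align}
\cT\ge f(\beta+2\kappa)-2.5 .
\label{eq:C}
\end{align}

\subsection{Weak and Near-Singular Regimes}

In the weak regime, the Lipschitz property gives $f(\delta)-f(\beta+2\kappa)\le\delta-\beta-2\kappa$. Adding \eqref{eq:A} and \eqref{eq:B} and using \eqref{eq:C}, we get $2R\le2\delta-(\beta+\kappa)+5$. So $R\le\Ct+2.5$.

In the other two regimes $\beta+2\kappa>\delta$. The right side of \eqref{eq:A} is then $\beta+3\kappa+1.67$, and \eqref{eq:C} gives $\cT\ge f(\delta)-2.5$. Add $K-1$ times \eqref{eq:B} to \eqref{eq:A}, and use \eqref{eq:fmax}:
\[
KR\le\beta+(K-2)\delta+1.3K+3\kappa+2.37 .
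\]
Since $3\kappa+2.37\le2K$, this yields
\begin{align}
R\le\delta+\tfrac1K(\beta-2\delta)+3.3 .
\label{eq:near}
\end{align}
This settles the near-singular regime.

\subsection{Beamforming Regime}

If $\theta=1$, then \eqref{eq:near} gives $R\le\delta+3.3=\Ct+3.3$. Assume $\theta<1$, so that $\delta>\kappa\ge\nu$ and $\beta+3\kappa=\theta(2\delta+\nu)$. If $K\le16$, then $\nu\le2$. Adding \eqref{eq:A} and \eqref{eq:B} then gives $2R\le\theta(2\delta+\nu)+5$, and so $R\le\Ct+3.5$.

Now let $K>16$. Identify the endpoints of $[0,\delta]$ to form a circle, equipped with the measure $df$. A uniformly placed arc of length $\nu$ has expected measure $\frac\nu\delta(f(\delta)-f(0))$, and $f(0)\le\frac12$. Every arc is a union of at most two intervals of $[0,\delta]$. Hence there are $0\le l_1\le l_1'\le l_2\le l_2'\le\delta$ such that
\begin{align}
(l_1'-l_1)+(l_2'-l_2)=\nu,\qquad
f(l_1')-f(l_1)+f(l_2')-f(l_2)\ge\frac\nu\delta f(\delta)-\frac12 .
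\label{eq:arc}
\end{align}
We choose three scales so that Lemma~\ref{lm:tc} counts these two intervals twice. Put
\begin{align*}
\lambda_1^*&=\kappa, & \lambda_2^*&=\kappa-(l_1'-l_1), & \lambda_3^*&=\kappa-\nu,\\
\rho_1&=l_1'-\lambda_1^*, & \rho_2&=l_2'-\lambda_2^*, & \rho_3&=\delta-\lambda_3^*.
\end{align*}
Then $0\le\lambda_i^*\le\kappa$, $\rho_1+\lambda_2^*=l_1$ and $\rho_2+\lambda_3^*=l_2$. It follows that $\rho_1\le\rho_2\le\rho_3$. Also $\rho_3=\delta+\nu-\kappa\le\beta+\kappa=\tau$.

Let $j_i=\lceil4^{\lambda_i^*-1}\rceil$. Then $j_1+j_2+j_3\le3(K+3)/4\le K-1$, and $\lambda_i^*-1\le\lambda_i\le\lambda_i^*$. Replacing $\lambda_i$ by $\lambda_i^*$ in Lemma~\ref{lm:tc} costs at most one bit for each $i$. With $\mu=1+\nu/\delta\in[1,2]$, the lemma and \eqref{eq:arc} give
\[
\cT\ge f(l_1')+\big[f(l_2')-f(l_1)\big]+\big[f(\delta)-f(l_2)\big]-9\ge\mu f(\delta)-9.5 .
\]
Finally, add $\mu$ times \eqref{eq:B} to \eqref{eq:A}. Since $\mu\le K-1$ and $\gamma\ge0$,
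\[
R\le\frac{\beta+3\kappa}{1+\mu}+\frac{11.17+0.8\mu}{1+\mu}\le\theta\delta+6 .
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Degrees of Freedom and High-$\SNR$ Offsets}
\label{sec:dof}

\begin{proof}[Proof of Theorem~\ref{thm:dof}]
By hypothesis, $\beta/\log a\to1$ and $\delta/\log a\to\varepsilon$. Put $C_1=\delta+\frac1K(\beta-2\delta)$, and note that
\[
C_1-\tfrac\beta2=(2\delta-\beta)\left(\tfrac12-\tfrac1K\right).
\]
In the near-singular regime, $\Ct=C_1\le\beta/2$. In the other two regimes $C_1\ge\beta/2$, and we claim that $\Ct=\beta/2+o(\log a)$. In the beamforming regime this follows from $\beta\le2\theta\delta\le\beta+3\kappa$. In the weak regime it follows from $\beta\le\delta\le\log\max\{1,a,b\}$. Hence in all cases
\[
\Ct=\min\{\beta/2,\ C_1\}+o(\log a).
\]
Dividing by $\log a=\frac12\log\SNR$ and applying Theorem~\ref{thm:main} proves the result.
\end{proof}

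\begin{proof}[Proof of Corollary~\ref{cor:offset}]
For $0<\alpha<1$, the channel is eventually in the weak regime, with $\delta=\log a+o(1)$. Then $\Cm=\delta-\beta/2+o(1)$, while $\Ct=\delta-\beta/2-\kappa/2$.

For $\alpha>1$, we have $\delta=\beta+o(1)$ and $\Cm=\beta/2+o(1)$. The channel is eventually in the beamforming regime, with $\nu=\kappa$ and $\theta<1$. Therefore
\[
\Ct=\frac{\beta+3\kappa}2\left(1-\frac\kappa{2\delta+\kappa}\right)=\frac\beta2+\frac54\kappa+o(1).
\]
The last assertion follows from Theorem~\ref{thm:main}, by comparing $K$ users with two users at the same large $\SNR$ and $\INR$.
\end{proof}

\section{Conclusion}
\label{sec:con}

The symmetric feedback capacity of the FC-IC is determined to within $15$ bits, uniformly in $K$, $\SNR$ and $\INR$. This includes the neighborhood of $\INR=\SNR$ left open in \cite{MTP}, where the relevant parameter is the difference between the direct and the cross gain. Although the $\GDoF$ for $\alpha\ne1$ does not depend on $K$, the capacity does. At high $\SNR$, a large number of users lowers the per-user capacity under weak interference and raises it under strong interference.

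Our converse uses \eqref{eq:local}, and so it does not cover global feedback, in which every transmitter hears every receiver. We do not determine whether global feedback gives an additional gain that grows with $K$.

\appendices

\section{The Multi-Scale Bound on Total Correlation}
\label{app:tc}

We use the following case of the sharp Young inequality \cite{Beckner,BL}. For an integer $j\ge2$, $p=j/(j-1)$ and $F_1,\dots,F_j\in L^p(\R^T)$,
\begin{align}
\|F_1*\dots*F_j\|_\infty\le\left(\frac{p^{\,j-1}}j\right)^{T/2}\prod_{k=1}^j\|F_k\|_p
\le\left(\frac{\e}j\right)^{T/2}\prod_{k=1}^j\|F_k\|_p .
\label{eq:young}
\end{align}
The next lemma is its entropy form, obtained by the duality argument of \cite{CC}.

\begin{lm}
\label{lm:young}
Let $U_1,\dots,U_m$ be random vectors in $\R^T$ with finite joint and marginal differential entropies given $Y$. Suppose that $\E\|\sum_kU_k-c(Y)\|^2\le T\sigma^2$. For every set $A$ of $j\ge1$ indices,
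\[
h(U_1,\dots,U_m|Y)\le\sum_{k\notin A}h(U_k|Y)+\Big(1-\frac1j\Big)\sum_{k\in A}h(U_k|Y)+\frac T2\log\frac{2\pi\e^2\sigma^2}j .
\]
\end{lm}

\begin{proof}
Fix a value of $Y$, and let $p_k$ be the conditional density of $U_k$. Put $F_k=p_k$ for $k\notin A$, and $F_k=p_k^{1-1/j}$ for $k\in A$, with $F_k\equiv1$ for $k\in A$ if $j=1$. Let $\varphi$ be the density of $\mathcal N(0,\sigma^2\mathbf I)$, and define
\[
G(u_1,\dots,u_m)=\varphi\Big(\sum_ku_k-c(Y)\Big)\prod_kF_k(u_k).
\]
Convolution with a probability density does not increase the supremum norm. So \eqref{eq:young} gives
\[
\int G\le\|F_1*\dots*F_m\|_\infty\le(\e/j)^{T/2},
\]
and this bound is trivial for $j=1$. By nonnegativity of relative entropy, the joint entropy for this value of $Y$ is at most $\log\int G$ plus the conditional expectation of $-\log G(U_1,\dots,U_m)$. Average over $Y$, and use $-\E\log\varphi(\sum_kU_k-c(Y))\le\frac T2\log(2\pi\e\sigma^2)$.
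\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:tc}]
Choose disjoint groups of indices $A_1,\dots,A_\ell$ of sizes $j_1,\dots,j_\ell$. The remaining indices, if any, form one more group. Let $j(k)$ be the size of the group that contains $k$. With independent standard Brownian motions $B_k$ in $\R^T$, define
\[
U_k^{(i)}=x_k+B_k\big(4^{-\rho_i}/j(k)\big),\qquad \cT_i=\tfrac1T\TC\big(U_1^{(i)},\dots,U_m^{(i)}\big|V\big),\qquad \cT_0=0 .
\]
Each $U_k^{(i-1)}$ is obtained from $U_k^{(i)}$ by adding independent noise. Hence
\[
\cT_0\le\cT_1\le\dots\le\cT_\ell\le\tfrac1T\TC(x_1,\dots,x_m|V).
\]
There are at most four groups, and each adds variance $4^{-\rho_i}$ per coordinate to $\sum_kU_k^{(i)}$. Since $\rho_i\le\tau$,
\begin{align}
\E\Big\|\sum_kU_k^{(i)}-c(V)\Big\|^2\le T\sigma_i^2,\qquad \sigma_i^2=\tfrac92\,4^{-\rho_i}.
\label{eq:sumnoise}
\end{align}
We claim that
\begin{align}
\cT_i-\cT_{i-1}\ge\frac1{j_i}\sum_{k\in A_i}\big[f_k(\rho_i+\lambda_i)-f_k(\rho_{i-1}+\lambda_i)\big]-2,
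\label{eq:step}
\end{align}
where $\rho_0=-\infty$ and $f_k(-\infty)=0$. If $\rho_i-\rho_{i-1}\le2$, the right side is nonpositive by the Lipschitz property, and there is nothing to prove.

Otherwise, write $U_k=U_k^{(i)}$ and $U_k'=U_k^{(i-1)}$, taking $U_k'$ constant if $i=1$. Let $U$ and $U'$ denote the corresponding $m$-tuples. The entropies below are finite, since the vectors have finite second moments and contain nondegenerate Gaussian noise. For $i\ge2$ we have $h(U'|U,V)=\sum_kh(U_k'|U_k,V)$. The chain rule then gives
\[
T(\cT_i-\cT_{i-1})=\sum_kh(U_k|U_k',V)-h(U|U',V),
\]
and for $i=1$ this holds by definition. Apply Lemma~\ref{lm:young} with $Y=(U',V)$, $A=A_i$ and \eqref{eq:sumnoise}. The coefficients in that lemma are nonnegative, so we may bound each $h(U_k|U',V)$ by $h(U_k|U_k',V)$. This yields
\[
T(\cT_i-\cT_{i-1})\ge\frac1{j_i}\sum_{k\in A_i}h(U_k|U_k',V)-\frac T2\log\frac{2\pi\e^2\sigma_i^2}{j_i}.
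\]
For $k\in A_i$, the formula for the variance of a Brownian bridge gives
\begin{align*}
h(U_k|U_k',V)&=I(x_k;U_k|U_k',V)+h(U_k|U_k',x_k,V)\\
&=T\big[f_k(\rho_i+\lambda_i)-f_k(\rho_{i-1}+\lambda_i)\big]
+\frac T2\log\frac{2\pi\e\,4^{-\rho_i}\big(1-4^{\rho_{i-1}-\rho_i}\big)}{j_i}.
\end{align*}
Since $1-4^{\rho_{i-1}-\rho_i}\ge\frac{15}{16}$ and $\frac12\log\big(\e\cdot\frac92\cdot\frac{16}{15}\big)<2$, claim \eqref{eq:step} follows.

Sum \eqref{eq:step} over $i$, and average over all choices of the groups. Each $A_i$ is then a uniformly distributed subset of size $j_i$, so the average of $f_k$ over $A_i$ becomes $f$. This proves the lemma.
\end{proof}

\section{Scaling the Channel Gains}
\label{app:scale}

We prove \eqref{eq:scale}. The expressions in \eqref{eq:Ct} agree on the boundaries between the regimes. At $\beta=\delta-2\kappa$, both neighboring expressions tend to $\min\{\delta,(\delta+\kappa)/2\}$. At $\beta=2\delta$, both equal $\delta$. Thus $x\mapsto\Ct(2^xa,2^xb)$ is continuous and piecewise smooth, and it suffices to show that its derivative is at most $1$. The case $b=0$ is immediate, so let $b>0$.

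Along this path, $\beta$ has derivative $1$ and $\delta$ has derivative $0$ or $1$. In the weak regime, and in the beamforming regime with $\theta=1$, the derivative of $\Ct$ is at most that of $\delta$. In the near-singular regime it is $1/K$ or $1-1/K$. In the beamforming regime with $\theta<1$, we have $\delta>0$, so $\delta$ has derivative $1$ and $\nu$ is constant. With $\vartheta=\delta/(2\delta+\nu)\in[0,1]$, the derivative of $\delta(\beta+3\kappa)/(2\delta+\nu)$ is
\[
\theta(1-\vartheta)+\vartheta(1-\theta)\le1 .
\]
Integrating over $0\le x\le4$ gives \eqref{eq:scale}.

\end{document}
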